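# Chaotic representation under successive jumps: a strong-solution criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding which normal martingales have the chaotic representation property. We solve it, in every dimension, when the jump times do not accumulate from the right, and so in particular when bounded intervals contain finitely many jumps. Such a martingale has the property if and only if it satisfies a structure equation and is, between consecutive jumps, a *strong* solution of the associated Brownian equation. The proof splits the problem at the jump times and computes exactly the distance from a random variable to a conditional chaos space. We deduce chaos expansions for Brownian motions coupled with counting processes of arbitrary positive intensities, and for structure equations with nonvanishing locally Lipschitz jump fields. We also exhibit a well-posed Markovian structure equation, with bounded jumps and bounded intensity, for which chaotic representation fails. A last example shows that the assumption on the jump times cannot be removed.

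## 1. Introduction

In this paper, we consider normal martingales, that is, $\mathbb R^d$-valued martingales $X$ with $\langle X^i,X^j\rangle_t=\delta_{ij}t$. Meyer [15] observed that their iterated integrals of different orders are orthogonal. When these integrals span $L^2(\sigma(X))$, one says that $X$ has the chaotic representation property (CRP). Brownian motion and the compensated Poisson process are the classical examples. Characterizing the martingales with the CRP is a long-standing problem; see [5], Chapter XXI, and [7, 9].

The weaker predictable representation property (PRP) is characterized by extremality of the law [13]. For the CRP, the literature provides sufficient conditions and particular families. Émery treated martingales with independent increments and some Azéma martingales [7, 10], as well as martingales obtained by pasting at stopping times and certain pure jump martingales [8]. Biane [3] treated finite Markov chains, and further classes appear in [1, 6]. Émery [9] showed that the PRP does not imply the CRP. To our knowledge, no necessary and sufficient condition is available, even for martingales with finitely many jumps.

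We give such a condition when the jump times do not accumulate from the right. Between two jumps, a normal martingale satisfying a structure equation solves

$$dX_t=\Pi_t\,dB_t+b_t\,dt.$$

Here $B$ is a Brownian motion, $\Pi_t$ is an orthogonal projection, and $\Pi_t,b_t$ depend on the past of $X$. Our main result states that the CRP holds exactly when $X$ is adapted to $B$ and to its own jumps. No Markov property, regularity or bound on the coefficients is assumed. Thus the PRP corresponds to extremal weak solutions, and the CRP to strong solutions.

We split the probability space according to the jumps already observed, a standard device in progressive enlargement of filtrations (see, e.g., [14]). On each piece, we express the projection onto the chaos space as a conditional expectation given $B$. The jump intensity of a normal martingale equals $|b|^2$, and this makes the Girsanov density which suppresses the next jump cancel the second moment of a Brownian exponential. The distance to the chaos space then becomes a weighted conditional variance, plus a term accounting for a possible explosion of the intensity.

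The criterion applies in both directions. It yields the CRP for Cox and Hawkes-type processes together with their Brownian factors. It also shows that the well-posed equation $d[X]_t=dt+c\,1_{\{X_{t-}\le0\}}dX_t$ has the CRP if and only if $c\ge0$. Martingales whose jumps accumulate from the right, such as the Azéma martingales, are not covered, and we show that the criterion is not sufficient in that setting.

Section 2 describes the model and defines strong martingales. Section 3 introduces the conditional chaos spaces and proves the distance formula. Section 4 establishes the characterization. Applications and counterexamples are collected in Section 5.

## 2. Normal martingales with successive jumps

### 2.1. Chaos space and structure equations

Let $X$ be a càdlàg $\mathbb R^d$-valued normal martingale with $X_0=0$, and let $\mathbb F=(\mathcal F_t)$ be the usual augmentation of its filtration. All $\sigma$-fields are completed. For a random time $\tau$, we write $X^\tau$ for the stopped path and set $\mathcal X_\tau=\sigma(X^\tau)$ and $\mathcal X=\sigma(X)$.

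Two standard facts are used without further mention. An $\mathbb F$-predictable process is, for $t>0$, a measurable functional of $t$ and of the path of $X$ on $[0,t)$. A stochastic integral is measurable with respect to the paths of its integrand and integrator.

Let $\mathcal H\subset L^2(\mathcal X)$ be the closed span of the constants and of the iterated integrals of $X$ with deterministic square-integrable kernels. For $h\in L^2(\mathbb R_+;\mathbb R^d)$, let $e_t(h)=\mathcal E(\int h\cdot dX)_t$ be the Doléans-Dade exponential, and put $e(h)=e_\infty(h)$. The variables $e(h)$ depend continuously on $h$ and are total in $\mathcal H$.

The CRP means that $\mathcal H=L^2(\mathcal X)$. The PRP means that every element of $L^2(\mathcal X)$ is a constant plus a stochastic integral with respect to $X$. The CRP implies the PRP, and the PRP implies a *structure equation*

$$d[X^i,X^j]_t=\delta_{ij}\,dt+\sum_k\Phi^{ij}_k(t)\,dX^k_t$$

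with predictable coefficients. Let $\mu$ be the jump measure of $X$, and $X^c$ its continuous martingale part. By Attal and Émery [2] (see [7] for $d=1$), $X$ satisfies a structure equation if and only if the following holds.

**(HS)** There is a predictable, possibly empty, set $\Sigma_t$ of pairwise orthogonal nonzero vectors such that $\mu$ has compensator $\sum_{v\in\Sigma_t}|v|^{-2}\delta_v(dx)\,dt$. Moreover, $X^c=\int\Pi\,dX$, where $\Pi_t$ is the orthogonal projection onto $\Sigma_t^\perp$.

Under (HS), we set $b_t=-\sum_{v\in\Sigma_t}v/|v|^2$. Orthogonality gives

$$\Pi_tb_t=0,\qquad |b_t|^2=\sum_{v\in\Sigma_t}|v|^{-2}. \tag{2.1}$$

In particular, $|b|^2$ is the total jump intensity.

### 2.2. Decomposition at the jump times

We make the following assumption on the jumps.

**(HJ)** Almost surely, for every $t\ge0$ there is $\varepsilon>0$ such that $X$ has no jump in $(t,t+\varepsilon)$.

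Set $\tau_0=0$, let $\tau_{\alpha+1}$ be the first jump time strictly after $\tau_\alpha$, and set $\tau_\alpha=\sup_{\gamma<\alpha}\tau_\gamma$ for a countable limit ordinal $\alpha$. The numbers $\mathbb E[e^{-\tau_\alpha}]$ decrease strictly as long as they are positive. Hence $\tau_{\alpha^*}=\infty$ a.s. for some countable ordinal $\alpha^*$. For each $t$, the events

$$\Omega^\alpha_t=\{\tau_\alpha\le t<\tau_{\alpha+1}\},\qquad \alpha<\alpha^*,$$

form a countable partition of $\Omega$. If bounded intervals contain finitely many jumps, $\alpha$ simply runs over the nonnegative integers.

Write $\mu^\tau$ for the restriction of $\mu$ to $[0,\tau]\times\mathbb R^d$. The time $\tau_\alpha$ is a function of $\mu^{\tau_\alpha}$. The event $\Omega_t^\alpha$ is determined by $\mu^t$, and on this event $\mu^t=\mu^{\tau_\alpha}$.

Under (HS), $X$ is quasi-left-continuous. Therefore

$$\mathcal X_{\tau_\alpha}=\bigvee_{\gamma<\alpha}\mathcal X_{\tau_\gamma}\qquad\text{for limit ordinals }\alpha. \tag{2.2}$$

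### 2.3. The driving Brownian motion

Assume (HS). On an extension of the probability space, let $W$ be a $d$-dimensional Brownian motion independent of $X$. Let $\mathbb G=(\mathcal G_t)$ be the usual augmentation of the filtration of $(X,W)$. The characteristics of $X$ are the same in $\mathbb F$ and in $\mathbb G$. By Lévy's theorem,

$$B=X^c+\int(I-\Pi)\,dW$$

is a $\mathbb G$-Brownian motion. On each interval $[\tau_\alpha,\tau_{\alpha+1})$ we have

$$dX_t=\Pi_t\,dB_t+b_t\,dt. \tag{2.3}$$

For a random time $\tau$, put $\mathcal J_\tau=\sigma(B^\tau,\mu^\tau)$.

**Definition 2.1 (Strong martingales).** A normal martingale satisfying (HS) is *strong* if $X_t$ is $\mathcal J_t$-measurable for every $t\ge0$.

**Remark 2.1.** This property depends only on the law of $X$. If $X$ is continuous, then $\Pi=I$ and $B=X$, so the property is automatic. In general, $B$ does not reveal $\Pi$, and recovering $X$ requires solving (2.3).

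## 3. The conditional representation problem

In this section we assume (HS) and (HJ), fix $\alpha$, and write $\sigma=\tau_\alpha$ and $\rho=\tau_{\alpha+1}$.

### 3.1. Conditional chaos spaces

For $h\in L^2(\mathbb R_+;\mathbb R^d)$, define

$$e^\alpha_t(h)=\mathcal E\Big(\int 1_{(\sigma,\infty)}h\cdot dX\Big)_t,\qquad \bar e^\alpha_t(h)=\mathcal E\Big(\int 1_{(\sigma,\infty)}h\cdot dB\Big)_t .$$

We omit the index $t$ when $t=\infty$. Let $\mathcal H^\alpha$ be the closed span of the variables $\xi e^\alpha(h)$, where $\xi$ is bounded and measurable with respect to $(X^\sigma,B^\sigma)$. Let $\mathcal A$ be the $\sigma$-field generated by $X^\sigma$ and the whole path of $B$.

The variables $\xi\bar e^\alpha(h)$ are total in $L^2(\mathcal A)$. Indeed, if $Y\in L^2(\mathcal A)$ is orthogonal to them, then

$$\mathbb E\Big[Y\xi\exp\Big(\int h\cdot d(B-B^\sigma)\Big)\Big]=0$$

for all $\xi$ and all step functions $h$. Uniqueness of Laplace transforms gives $Y=0$.

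Since $X$ and $B$ have the same predictable bracket,

$$\mathbb E[e^\alpha(h)e^\alpha(g)\mid\mathcal G_\sigma]=\exp\Big(\int_\sigma^\infty h\cdot g\,ds\Big)=\mathbb E[\bar e^\alpha(h)\bar e^\alpha(g)\mid\mathcal G_\sigma]. \tag{3.1}$$

Hence $\xi\bar e^\alpha(h)\mapsto\xi e^\alpha(h)$ extends to an isometry $V$ from $L^2(\mathcal A)$ onto $\mathcal H^\alpha$. Also, $e(h)=e_\sigma(h)e^\alpha(h)$. Truncating the first factor and using (3.1), we obtain

$$\mathcal H\subset\mathcal H^\alpha. \tag{3.2}$$

### 3.2. Distance to the chaos space

Set $\beta=b1_{(\sigma,\rho]}$ and

$$\Lambda_t=\int_0^t|\beta_s|^2ds,\qquad \Gamma_t=\exp\Big(\int_0^t\beta\cdot dW-\tfrac12\Lambda_t\Big),\qquad D_t=e^{\Lambda_t}1_{\{t<\rho\}}.$$

By (2.1), $\Lambda$ is the compensator of $1_{\{\rho\le\cdot\}}$, and in particular it is finite. By (2.1) again, $\int\beta\cdot dW=\int\beta\cdot dB$.

**Theorem 3.1.** *Let $F\in L^2(\mathcal X_t)$ vanish outside $\Omega^\alpha_t$, and set*

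$$\Psi=F\,\Gamma_te^{-\Lambda_t},\qquad \psi=\mathbb E[F\Gamma_t\mid\mathcal A],\qquad q=\mathbb E[D_t\mid\mathcal A].$$

*Then $q\le1$, $\psi\in L^2(\mathcal A)$, and the orthogonal projection of $F$ onto $\mathcal H^\alpha$ is $V\psi$. Moreover,*

$$\operatorname{dist}(F,\mathcal H^\alpha)^2=\mathbb E[(\Psi-\psi)^2D_t]+\mathbb E[\psi^2(1-q)]. \tag{3.3}$$

**Proof.** *Step 1: The bound on $q$.* The process $D$ is the stochastic exponential of $\Lambda-1_{\{\rho\le\cdot\}}$, and it equals $1$ on $[0,\sigma]$. Let $T_n=\inf\{s:\Lambda_s\ge n\}$.

For $\xi$ as in Section 3.1, $\xi(D^{t\wedge T_n}-1)$ is a bounded $\mathbb G$-martingale of finite variation starting from zero. It is therefore orthogonal to the continuous martingale $\bar e^\alpha_\cdot(h)$. Thus $\mathbb E[(D_{t\wedge T_n}-1)\xi\bar e^\alpha(h)]=0$, and by totality

$$\mathbb E[D_{t\wedge T_n}\mid\mathcal A]=1. \tag{3.4}$$

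Fatou's lemma gives $q\le1$.

*Step 2: A norm identity.* Given $\mathcal X$, the variable $\int_0^t\beta\cdot dW$ is centered Gaussian with variance $\Lambda_t$. Hence $\mathbb E[\Gamma_t\mid\mathcal X]=1$ and $\mathbb E[\Gamma_t^2\mid\mathcal X]=e^{\Lambda_t}$. It follows that $F\Gamma_t=\Psi D_t$ is integrable and that

$$\mathbb E[\Psi^2D_t]=\mathbb E[F^2\Gamma_t^2e^{-\Lambda_t}]=\mathbb E[F^2]. \tag{3.5}$$

The conditional Cauchy–Schwarz inequality yields $\psi^2\le q\,\mathbb E[\Psi^2D_t\mid\mathcal A]$, so that $\psi\in L^2(\mathcal A)$.

*Step 3: Identification of the projection.* Given $(X,W^\sigma)$, the process $W-W^\sigma$ is a Brownian motion started at time $\sigma$, while $\Pi$, $b$ and $X^c$ are known. On $\Omega_t^\alpha$, a Gaussian computation and the relation $(I-\Pi)b=b$ give

$$\mathbb E[\Gamma_t\,\bar e^\alpha_t(h)\mid X,W^\sigma]=\exp\Big(\int_\sigma^th\cdot dX^c-\frac12\int_\sigma^t|\Pi h|^2ds+\int_\sigma^th\cdot b\,ds\Big).$$

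By (2.3), the right-hand side equals $e^\alpha_t(h)$ on $\Omega^\alpha_t$.

Take $F,\xi\ge0$. The product $F\xi$ is measurable both with respect to $\mathcal G_t$ and with respect to $(X,W^\sigma)$. Therefore

$$\mathbb E[F\xi e^\alpha(h)]=\mathbb E[F\xi e^\alpha_t(h)]=\mathbb E[F\Gamma_t\,\xi\,\bar e^\alpha_t(h)]=\mathbb E[F\Gamma_t\,\xi\,\bar e^\alpha(h)]=\mathbb E[\psi\,\xi\,\bar e^\alpha(h)].$$

By linearity and totality, $V^*F=\psi$ for every $F$ as in the statement. The projection of $F$ is thus $VV^*F=V\psi$.

*Step 4: The distance.* By Step 3 and (3.5), the squared distance equals $\mathbb E[\Psi^2D_t]-\mathbb E[\psi^2]$. On the other hand, conditioning on $\mathcal A$ gives

$$\mathbb E[(\Psi-\psi)^2D_t]=\mathbb E[\Psi^2D_t]-2\mathbb E[\psi^2]+\mathbb E[\psi^2q].$$

This proves (3.3). ∎

**Remark 3.1.** For $\alpha=0$, we have $\mathcal H^0=\mathcal H$, and $\mathcal A$ is generated by $B$. The chaos coefficients of $F$ are then the Wiener–Itô coefficients of the Brownian functional $\psi$.

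## 4. Characterization of the chaotic representation property

We can now state the main result.

**Theorem 4.1.** *Let $X$ be a normal martingale satisfying* (HJ). *The following assertions are equivalent.*

(i) *$X$ has the CRP.*

(ii) *$X$ satisfies a structure equation and is strong.*

(iii) *$X$ satisfies a structure equation and, for all $\alpha$ and $t$, there is a measurable map $\Theta_{\alpha,t}$ such that $X_t=\Theta_{\alpha,t}(X^{\tau_\alpha},B^t)$ a.s. on $\Omega^\alpha_t$.*

**Proof.** Whenever $\alpha$ is fixed, we use the notation of Section 3.

*Step 1: (i) implies (iii).* The CRP implies (HS). By (3.2), the distance (3.3) vanishes for every $F$ as in Theorem 3.1, so $\Psi=\psi$ on $\Omega_t^\alpha$. Apply this to $F=1_{\Omega^\alpha_t}$ and to $F=X^i_t1_{\Omega^\alpha_t}$, and call $\psi_0$ and $\psi_i$ the corresponding conditional expectations. On $\Omega_t^\alpha$ we obtain

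$$\psi_0=\Gamma_te^{-\Lambda_t}>0,\qquad X^i_t=\psi_i/\psi_0.$$

The variable $F\Gamma_t$ is $\mathcal G_t$-measurable and vanishes on $\{\sigma>t\}$. The increments of $B$ after $t$ are independent of $\mathcal G_t$. Hence $\psi_0$ and $\psi_i$ are functions of $(X^\sigma,B^t)$.

*Step 2: (iii) implies (ii).* We show by induction that $\mathcal X_{\tau_\alpha}\subset\mathcal J_{\tau_\alpha}$. This is trivial for $\alpha=0$, and it passes to limit ordinals by (2.2).

Suppose that it holds for $\alpha$. By (iii), $X_r1_{\Omega_r^\alpha}$ is $\mathcal J_{\tau_{\alpha+1}}$-measurable for every rational $r$. These variables determine $X$ on $[\tau_\alpha,\tau_{\alpha+1})$, and the jump at $\tau_{\alpha+1}$ is read from $\mu^{\tau_{\alpha+1}}$. This completes the induction.

Using (iii) once more, each $X_t1_{\Omega^\alpha_t}$ is $\mathcal J_t$-measurable. Summing over $\alpha$ shows that $X$ is strong.

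In the remaining steps we assume (ii) and prove (i).

*Step 3: Every $F\in L^2(\mathcal X_t)$ vanishing outside $\Omega_t^\alpha$ belongs to $\mathcal H^\alpha$.* On $\Omega^\alpha_r$ we have $\mu^r=\mu^\sigma$. Hence any $\mathcal J_r$-measurable variable agrees on $\Omega_r^\alpha$ with an $\mathcal A$-measurable one. Since $X$ is strong and $\int\beta\cdot dW=\int\beta\cdot dB$, the variable $\Lambda_r$ is $\mathcal J_r$-measurable and $\Psi$ is $\mathcal J_t$-measurable. We may thus choose $\mathcal A$-measurable variables $\ell_r$ and $Y$ such that

$$\Lambda_r=\ell_r\ \text{ on }\Omega_r^\alpha,\qquad \Psi=Y\ \text{ on }\Omega_t^\alpha,\qquad Y=0\ \text{ on }\{\sigma>t\}.$$

Then $\Psi D_t=YD_t$, and so $\psi=Yq$.

We claim that $q=1$ on $\{t<\rho\}$. This is clear on $\{\sigma>t\}$, an event of $\mathcal A$ on which $D_t=1$. Let $R=(\mathbb Q\cap[0,t])\cup\{t\}$, and consider the events

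$$C_n=\{\sigma\le t\}\cap\{\ell_r<n\text{ for all }r\in R\text{ with }r\ge\sigma\}\in\mathcal A.$$

If $T_n\le t$ and $T_n<\rho$, there is $r\in R$ with $\sigma\le T_n\le r<\rho$, and then $\ell_r=\Lambda_r\ge n$. Thus on $C_n$ either $T_n>t$ or $\rho\le T_n\le t$. In both cases $D_{t\wedge T_n}=D_t$, so $q=1$ on $C_n$ by (3.4). Since $\Omega_t^\alpha\cap\{\Lambda_t<n\}\subset C_n$, the claim follows.

The claim gives $\mathbb E[q1_{\{q<1\}}]=\mathbb E[D_t1_{\{q<1\}}]=0$, so $q$ takes only the values $0$ and $1$. As $\psi=Yq$, both terms in (3.3) vanish.

*Step 4: The orthogonal complement of $\mathcal H$.* Let $G\in L^2(\mathcal X)$ be orthogonal to $\mathcal H$. Set $L_t=\mathbb E[G\mid\mathcal F_t]$ and write $d\langle L,X\rangle_t=K_t\,dt$ with $K$ predictable. The Kunita–Watanabe decomposition gives $\mathbb E\int_0^\infty|K_t|^2dt\le\mathbb E[G^2]$. We claim that

$$L_{t-}\perp\mathcal H\ \text{ for all }t>0,\qquad K^i_t\perp\mathcal H\ \text{ for all }i\text{ and a.e. }t. \tag{4.1}$$

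The first assertion holds because $\mathcal H$ is stable under $\mathbb E[\,\cdot\mid\mathcal F_s]$. For the second, note that $\int e_{s-}(h)g(s)\cdot dX_s$ is a convergent sum of iterated integrals when $g$ and $h$ are deterministic and square-integrable. Hence

$$\int_0^\infty g(s)\cdot\mathbb E[K_s\,e(h)]\,ds=0.$$

It remains to let $g$ be arbitrary and $h$ range over a countable dense set.

We now prove by induction the property

$$(\mathcal P_\alpha)\qquad L^2(\mathcal X_{\tau_\alpha})\subset\mathcal H.$$

It is trivial for $\alpha=0$, it passes to limit ordinals by (2.2), and $(\mathcal P_{\alpha^*})$ is the CRP. We therefore assume $(\mathcal P_\alpha)$ and establish $(\mathcal P_{\alpha+1})$.

*Step 5: Pasting at $\sigma$.* This step is in the spirit of the pasting results of [8]. Let $\xi$ be bounded and $\mathcal X_\sigma$-measurable, and put $M_t=\xi(e^\alpha_t(h)-1)$. Then

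$$M_t=\int_0^t\big(M_{s-}+\xi1_{\{\sigma<s\}}\big)h(s)\cdot dX_s,$$

and $\xi1_{\{\sigma<s\}}\in\mathcal H$ by $(\mathcal P_\alpha)$. Let $m(t)=\operatorname{dist}(M_t,\mathcal H)$, a bounded continuous function. For $G$ as in Step 4, (4.1) gives

$$|\mathbb E[GM_t]|=\Big|\int_0^t h(s)\cdot\mathbb E[K_sM_s]\,ds\Big|\le\|G\|_2\Big(\int_0^t|h(s)|^2m(s)^2ds\Big)^{1/2}.$$

Thus $m(t)^2\le\int_0^t|h|^2m^2\,ds$, and $m=0$ by Gronwall's lemma. Letting $t\to\infty$, we get $\xi e^\alpha(h)\in\mathcal H$.

Now let $\xi$ be a bounded function of $(X^\sigma,B^\sigma)$. It is a function of $(X^\sigma,W^\sigma)$, so $\mathbb E[\xi\mid\mathcal X]$ is $\mathcal X_\sigma$-measurable, by the independence of $W$ and $X$. Consequently, $\mathbb E[\,\cdot\mid\mathcal X]$ maps $\mathcal H^\alpha$ into $\mathcal H$. Together with Step 3, this shows that

$$F1_{\Omega^\alpha_t}\in\mathcal H\qquad\text{for all }t\text{ and all }F\in L^2(\mathcal X_t). \tag{4.2}$$

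*Step 6: Crossing the jump at $\rho$.* Let $G,L,K$ be as in Step 4. We must show that $\mathbb E[G\mid\mathcal X_\rho]=0$.

Apply (4.2) to $L_{t-}$ and $K^i_t$, and use (4.1). We find that $L=0$ on $[\sigma,\rho)$ and that $K=0$ a.e. on $(\sigma,\rho]$. In particular, $G=L_\infty=0$ on $\{\sigma<\infty=\rho\}$. Also, $G1_{\{\sigma=\infty\}}$ is $\mathcal X_\sigma$-measurable, so it vanishes by $(\mathcal P_\alpha)$.

On $\{\rho<\infty\}$, the path $X^\rho$ is determined by $\rho$, by the path strictly before $\rho$, and by $\Delta X_\rho$. On this event we may therefore write

$$\mathbb E[G\mid\mathcal X_\rho]=\mathbb E[L_\rho\mid\mathcal X_\rho]=U(\rho,\Delta X_\rho)$$

for a predictable function $U$. Let $H$ be a bounded predictable $\mathbb R^d$-valued process vanishing outside $(\sigma,\rho]\cap[0,T]$ for some $T<\infty$. Since $L=0$ on $[\sigma,\rho)$,

$$
\begin{aligned}
0=\mathbb E\int H_t\cdot K_t\,dt&=\mathbb E\int H_t\cdot d[L,X]_t\\
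&=\mathbb E\big[U(\rho,\Delta X_\rho)\,H_\rho\cdot\Delta X_\rho\,1_{\{\rho<\infty\}}\big]\\
&=\mathbb E\int H_t\cdot\sum_{v\in\Sigma_t}U(t,v)\frac{v}{|v|^2}\,dt .
\end{aligned}
$$

The last sum thus vanishes a.e. on $(\sigma,\rho]$. The vectors of $\Sigma_t$ are linearly independent, so $U(t,v)=0$ there for all $v\in\Sigma_t$. By the compensation formula, $U(\rho,\Delta X_\rho)=0$ a.s. on $\{\rho<\infty\}$. This proves $(\mathcal P_{\alpha+1})$ and ends the induction. ∎

**Remark 4.1.** The PRP is not assumed in (ii) or (iii). It follows from these conditions.

## 5. Applications and counterexamples

### 5.1. Martingales with the chaotic representation property

**Example 5.1 (Counting processes with Brownian factors).** Let $Z$ be an $m$-dimensional process, and let $N^1,\dots,N^n$ be nonexplosive counting processes without common jumps. Suppose that, in the filtration generated by $(Z,N)$, the process $Z$ is a Brownian motion and each $N^i$ has a predictable intensity $\lambda^i>0$. Set

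$$M^i=\int(\lambda^i_t)^{-1/2}(dN^i_t-\lambda^i_t\,dt),\qquad X=(Z,M^1,\dots,M^n).$$

Then $X$ is a normal martingale generating the same filtration. It satisfies (HS), with $\Pi$ the projection onto the first $m$ coordinates. The process $Z$ is read from $B$, and $N$ is read from $\mu$, so $X$ is strong.

By Theorem 4.1, every square-integrable functional of $(Z,N)$ has a chaos expansion with respect to $X$. The intensities may depend on the whole past of $Z$ and $N$. This covers Cox processes, and linear or nonlinear Hawkes processes with Brownian factors, as long as their intensities are positive. For $m=0$, compare [3, 8].

**Example 5.2 (Moving jump directions).** Let $v_1,\dots,v_m:\mathbb R^d\to\mathbb R^d\setminus\{0\}$ be locally Lipschitz and pairwise orthogonal at each point. Let $X$ satisfy (HS) with $\Sigma_t=\{v_1(X_{t-}),\dots,v_m(X_{t-})\}$.

The jump intensity is locally bounded along each path, so (HJ) holds. The coefficients of (2.3) are locally Lipschitz functions of $X_t$. Hence, until the next jump, $X$ coincides with the strong solution of (2.3) started from $X_{\tau_k}$ at time $\tau_k$. This is condition (iii), and $X$ has the CRP. No growth condition on the fields $v_i$ is needed.

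### 5.2. A well-posed Markovian equation without chaotic representation

For $c\in\mathbb R$, consider the one-dimensional structure equation

$$d[X]_t=dt+c\,1_{\{X_{t-}\le0\}}\,dX_t,\qquad X_0=0. \tag{5.1}$$

We use known facts about sticky Brownian motion,

$$dY_t=1_{\{Y_t>0\}}\,dB_t+\theta1_{\{Y_t=0\}}\,dt,\qquad Y\ge0,\quad\theta>0. \tag{5.2}$$

For each starting point, a weak solution exists and the joint law of $(Y,B)$ is unique [11]. The solution is not strong [4]. More precisely, Warren [17] proved that if $Y_0=0$ and $S_t=B_t-\min_{s\le t}B_s$, then

$$\mathbb P(Y_t\le y\mid B)=e^{-2\theta(S_t-y)},\qquad 0\le y\le S_t. \tag{5.3}$$

**Theorem 5.1.** *For every $c$, equation (5.1) has a solution, which is unique in law and has the PRP. It has the CRP if and only if $c\ge0$.*

**Proof.** For $c=0$ the solution is Brownian motion, so let $c\ne0$. A solution has jumps of size $c$, with intensity $c^{-2}1_{\{X_{t-}\le0\}}$. Thus (HJ) holds, and (2.3) reads

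$$dY_t=1_{\{Y_t>0\}}\,dB_t-c^{-1}1_{\{Y_t\le0\}}\,dt. \tag{5.4}$$

*Step 1: The equation between jumps.* Suppose $c>0$. The local times $\ell^a$ of a solution vanish for $a<0$. By [16], Theorem VI.1.7,

$$\ell^0_t=\ell^0_t-\ell^{0-}_t=-2c^{-1}\int_0^t1_{\{Y_s=0\}}\,ds\le0 .$$

Hence $\ell^0=0$. By Tanaka's formula, $Y^+$ is a nonnegative local martingale, and it is absorbed at zero. So $Y$ follows $B$ until it first enters $(-\infty,0]$, and decreases at speed $1/c$ afterwards. The solution is unique and strong.

Suppose $c<0$, and put $\theta=-1/c$. A solution increases at speed $\theta$ while it is negative. Once in $[0,\infty)$, it stays there and solves (5.2). So (5.4) is well posed in law.

*Step 2: Well-posedness of (5.1).* To construct a solution, run a weak solution of (5.4), let it jump by $c$ at rate $c^{-2}1_{\{Y\le0\}}$, and restart after each jump. The rate is bounded, so there is no explosion.

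For uniqueness, let $X$ be any solution, and let $D$ be the process of Section 3.2 for $\alpha=k$. It is a martingale, bounded on $[0,t]$. Under $\mathbb Q=D_t\cdot\mathbb P$, the law of $X^{\tau_k}$ is unchanged, $B$ is a Brownian motion, and $X$ solves (5.4) on $[\tau_k,t]$. By Step 1, the $\mathbb Q$-law of $X^t$ is determined by the law of $X^{\tau_k}$.

On $\{t<\tau_{k+1}\}$ we have $\mathbb P=e^{-\Lambda_t}\cdot\mathbb Q$. So the $\mathbb P$-law of $X^t$ on this event is also determined, for every $t$. As all jumps equal $c$, this determines the law of $X^{\tau_{k+1}}$. Uniqueness in law follows by induction.

Any martingale law absolutely continuous with respect to that of $X$ also solves (5.1). The law of $X$ is therefore extremal, and the PRP holds [13, 7].

*Step 3: Chaotic representation.* For $c>0$, Step 1 gives condition (iii) of Theorem 4.1.

For $c<0$, take $k=0$ and $t>0$ in Step 2. The measure $\mathbb Q$ is carried by $\Omega^0_t$, and under it $(X,B)$ solves (5.2) on $[0,t]$. Condition (iii) would make $X_t$ a function of $B$ under $\mathbb Q$, which contradicts (5.3). Hence the CRP fails. ∎

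### 5.3. Jumps accumulating from the right

We finally show that Theorem 4.1 fails if (HJ) is violated at a single time. The construction uses Tsirelson's equation in discrete time [18]. See [9] for the first martingale with the PRP and without the CRP, and [12] for related examples in discrete time.

**Example 5.3.** Let $t_n=2^{-n}$ for $n\ge0$, and split $(t_{n+1},t_n]$ into its left half $I_n'$ and its right half $I''_n$. Define $\delta>0$ by $\delta^2=|I_n''|/\ln2$ on $(t_{n+1},t_n]$ and $\delta=1$ on $(1,\infty)$. Let $N$ be a Poisson point process on $(0,\infty)$ with intensity $\delta^{-2}dt$.

Put $\eta_n=1$ if $N$ has no point in $I_n''$, and $\eta_n=-1$ otherwise. These are independent fair signs. Let $\varepsilon_0$ be a fair sign independent of $N$, and set $\varepsilon_n=\varepsilon_{n-1}\eta_n$ for $n\ge1$. Each $\varepsilon_n$ is independent of $N$. Let $\varepsilon(t)=\varepsilon_n$ on $I'_n$ and $\varepsilon(t)=1$ elsewhere, and define

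$$X_t=\int_0^t\varepsilon(s)\delta(s)\big(dN_s-\delta(s)^{-2}ds\big).$$

For $t>0$, the $\sigma$-field $\mathcal F_t$ is generated by $N$ on $(0,t]$ and by any $\varepsilon_n$ with $t_{n+1}<t$. Hence $X$ is a normal martingale with bounded jumps, and (HS) holds with $\Pi=0$. Its jumps accumulate only at time $0$. It has the following three properties.

*It is strong.* Infinitely many intervals $I'_n$ contain a jump, whose sign is $\varepsilon_n$. So $\mu^t$ determines $X^t$.

*It has the PRP.* Let $g$ be a bounded function of $N$ on $(t_m,\infty)$, with $m\ge1$. Since $\varepsilon_0=\varepsilon_m\eta_m\cdots\eta_1$, we have

$$\mathbb E[g\mid\mathcal F_{t_{m+1}}]=\mathbb E[g],\qquad \mathbb E[g\varepsilon_0\mid\mathcal F_{t_{m+1}}]=0.$$

By the Poisson representation theorem after time $t_{m+1}$, both $g$ and $g\varepsilon_0$ are constants plus stochastic integrals with respect to $X$. Such variables are total in $L^2(\mathcal X)$.

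*It does not have the CRP.* Let $h$ vanish near $0$, and factor $e(h)$ over the intervals. Condition on $\varepsilon_0$ and on $N$ outside $\bigcup_nI'_n$. The factors coming from the intervals $I_n'$ are then independent with mean one, and the other factors are functions of $N$ alone. Hence $\mathbb E[\varepsilon_0e(h)]=0$. Such $h$ are dense in $L^2(\mathbb R_+)$, so the nonzero variable $\varepsilon_0\in L^2(\mathcal X)$ is orthogonal to $\mathcal H$.

## References

[1] Attal, S. and Belton, A. C. R. (2007). The chaotic-representation property for a class of normal martingales. *Probab. Theory Related Fields* **139** 543–562.

[2] Attal, S. and Émery, M. (1994). Équations de structure pour des martingales vectorielles. In *Séminaire de Probabilités XXVIII. Lecture Notes in Math.* **1583** 256–278. Springer, Berlin.

[3] Biane, P. (1990). Chaotic representation for finite Markov chains. *Stochastics Stochastics Rep.* **30** 61–68.

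[4] Chitashvili, R. (1997). On the nonexistence of a strong solution in the boundary problem for a sticky Brownian motion. *Proc. A. Razmadze Math. Inst.* **115** 17–31.

[5] Dellacherie, C., Maisonneuve, B. and Meyer, P.-A. (1992). *Probabilités et Potentiel, Chapitres XVII à XXIV*. Hermann, Paris.

[6] Di Tella, P. and Engelbert, H.-J. (2016). The chaotic representation property of compensated-covariation stable families of martingales. *Ann. Probab.* **44** 3965–4005.

[7] Émery, M. (1989). On the Azéma martingales. In *Séminaire de Probabilités XXIII. Lecture Notes in Math.* **1372** 66–87. Springer, Berlin.

[8] Émery, M. (1991). Quelques cas de représentation chaotique. In *Séminaire de Probabilités XXV. Lecture Notes in Math.* **1485** 10–23. Springer, Berlin.

[9] Émery, M. (1996). On the chaotic representation property for martingales. In *Probability Theory and Mathematical Statistics (St. Petersburg, 1993)* 155–166. Gordon and Breach, Amsterdam.

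[10] Émery, M. (2006). Chaotic representation property of certain Azéma martingales. *Illinois J. Math.* **50** 395–411.

[11] Engelbert, H.-J. and Peskir, G. (2014). Stochastic differential equations for sticky Brownian motion. *Stochastics* **86** 993–1021.

[12] Émery, M. (2001). A discrete approach to the chaotic representation property. In *Séminaire de Probabilités XXXV. Lecture Notes in Math.* **1755** 123–138. Springer, Berlin.

[13] Jacod, J. and Yor, M. (1977). Étude des solutions extrémales et représentation intégrale des solutions pour certains problèmes de martingales. *Z. Wahrsch. Verw. Gebiete* **38** 83–125.

[14] Jiao, Y., Kharroubi, I. and Pham, H. (2013). Optimal investment under multiple defaults risk: A BSDE-decomposition approach. *Ann. Appl. Probab.* **23** 455–491.

[15] Meyer, P.-A. (1976). Un cours sur les intégrales stochastiques. In *Séminaire de Probabilités X. Lecture Notes in Math.* **511** 245–400. Springer, Berlin.

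[16] Revuz, D. and Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.

[17] Warren, J. (1997). Branching processes, the Ray–Knight theorem, and sticky Brownian motion. In *Séminaire de Probabilités XXXI. Lecture Notes in Math.* **1655** 1–15. Springer, Berlin.

[18] Yor, M. (1992). Tsirel'son's equation in discrete time. *Probab. Theory Related Fields* **91** 135–152.
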